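# All Exactly Marginal Single-Trace Deformations of Toric Quiver CFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quiver CFT whose toric diagram has perimeter $d$ has $d-1$ exactly marginal deformations of the couplings in its Lagrangian. Further, "accidental" directions have been found only in particular theories and families. We determine them for every toric Calabi–Yau cone, with isolated singularity or not. The single-trace conformal manifold has dimension $2d-3$ for exactly nine cones. For any other cone it has dimension $d+2n-2$ if the diagram has two parallel edges of equal length $n$ at lattice distance one or two, and $d-1$ otherwise. We also obtain its local structure, and show that multi-trace operators add nothing unless the diagram has width one. In particular, the conformal manifold of every smooth $L^{a,b,c}$ other than $T^{1,1}$ and $T^{1,1}/\mathbb Z_2$ is three-dimensional. We give its $B$-field direction in closed form, with the normalization checked against the chiral anomaly.

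## 1 Introduction

D3-branes at the tip of a toric Calabi–Yau cone give a large class of $\mathcal N=1$ SCFTs with known Lagrangians and known duals AdS$_5\times$SE$_5$. These theories come in continuous families [2], and their conformal manifold $\mathcal M_c$ is the moduli space of the dual AdS vacuum.

Benvenuti and Hanany [3] found $\dim\mathcal M_c=3$ for generic $Y^{p,q}$ and $\dim\mathcal M_c=5$ for the conifold. Imamura, Isono, Kimura and Yamazaki [4] showed that the gauge and superpotential couplings of any brane tiling contain $d-1$ exactly marginal combinations, where $d$ is the perimeter of the toric diagram. Arabi Ardehali and Pando Zayas [1] completed the list of directions for generic $Y^{p,q}$ by writing down the one dual to the $B$-field. They did not find the analogous formula for $L^{a,b,c}$.

Neither [1] nor [4] treats *accidental* directions, which use marginal mesons absent from the superpotential. In [1] it is asked whether their number grows with the global symmetry.

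Accidental directions have been studied for orbifolds [5] and del Pezzo cones [6], and in supergravity [7]. Most recently, Mantegazza, Pomoni and Skrzypek [8] determined the conformal manifolds of two families of Abelian $\mathcal N=1$ orbifolds. They found accidental directions only for $\mathbb C^3/\mathbb Z_3$ and $\mathbb C^3/\mathbb Z_3^2$. We know of no classification for general toric cones. The apparent obstacle is that marginality depends on the exact $R$-charges, which are usually irrational and not known in closed form.

In this paper we give the classification. The $R$-charges turn out not to be needed. A charged operator contributes to $\mathcal M_c$ only if other marginal operators balance its flavor charge. Together with the stationarity of the volume, this condition fixes the shape of the toric diagram.

Section 2 states our physical input and finds the marginal operators. Section 3 contains the classification. Section 4 treats the $B$-field direction of $L^{a,b,c}$, and section 5 gives examples. We conclude in section 6. Three lemmas are proved in appendices A and B, and appendix C contains the anomaly computation.

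## 2 Marginal operators in brane tilings

### 2.1 Toric data and physical input

Consider a consistent brane tiling with gauge groups SU($N$), at large $N$. Its toric diagram is a convex lattice polygon $D\subset\mathbb R^2$. An edge $e$ of $D$ has lattice length $n_e$, and $d=\sum_e n_e$. The SE$_5$ is smooth exactly when all $n_e=1$.

Call an affine function on $\mathbb R^2$ *integral* if it takes integer values on $\mathbb Z^2$. Monomials on the cone correspond to integral affine functions $f$ with $f\ge0$ on $D$. The superpotential corresponds to $f=1$.

The Reeb vector is $3(1,z)$, with $z$ in the interior of $D$. The monomial $f$ has $R$-charge $2f(z)$, and its charge under the flavor torus $T=\mathrm U(1)^2$ is the gradient $\nabla f$.

The point $z$ is the unique minimum of the strictly convex volume function [9], which is equivalent to $a$-maximization [10]. Define the polar polygon

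$$P=\{m\in\mathbb R^2:\ f_m\ge0\text{ on }D\},\qquad f_m(w)=1+m\cdot(w-z).$$

The volume is proportional to $Z(z)=\int_{f|_D\ge0}e^{-f(z)}d^3f$. Writing $f=sf_m$ gives $Z=2\,\mathrm{Area}(P)$ and $\nabla Z=-6\int_P m\,d^2m$. Thus $z$ is characterized by

$$\int_P m\,d^2m=0. \tag{2.1}$$

We expand around a generic point of the locus dual to the undeformed SE$_5$ background, and use three standard inputs.

**(I)** Locally $\mathcal M_c=\{\lambda\}/\!/G^{\mathbb C}$, where $\lambda$ are the couplings of marginal chiral operators and $G$ is the non-$R$ global symmetry [11]. We take $G$ connected. Discrete symmetries can identify points but cannot change the dimension.

**(II)** Locally $G=F\times\mathrm U(1)^{d-3}$. The baryonic factor acts trivially on all our operators. The flavor group $F\supset T$ consists of the isometries that preserve the holomorphic three-form. Its complexification is generated by the holomorphic vector fields that preserve this form and commute with the Reeb vector [9,12]. By Demazure's description of such fields [13], the roots of $F$ are the gradients of the integral affine functions $g$ such that $g(z)=0$, $g=-1$ at exactly one corner of $D$, and $g\ge0$ at the other corners.

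**(III)** The marginal single-trace chiral operators are of two kinds. The $T$-neutral ones are combinations of $\mathrm{Tr}\,W_j^2$ and superpotential terms, and $d-1$ of these survive the Konishi relations [1,4]. The $T$-charged ones are the mesons of $R$-charge two, modulo F-terms.

The derivations in sections 2 and 3 use no other physical assumption.

### 2.2 Marginal mesons and flavor currents

The function $f_m$ is integral precisely when $m$ lies in

$$\Lambda=\{m\in\mathbb Z^2:\ m\cdot z\in\mathbb Z\}.$$

The nonzero charges of marginal mesons therefore form the set

$$A=(\Lambda\cap P)\setminus\{0\}.$$

For $m\in A$, the function $f_m$ vanishes at some corner of $D$. Otherwise it would be at least 1 on $D$ and equal to 1 at the interior point $z$, hence constant. So $A\subset\partial P$, and there are two possibilities.

- $f_m$ vanishes at exactly one corner. Taking $g=f_m-1$ in (II), these $m$ are precisely the roots of $F$.
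- $f_m$ vanishes along an edge $e$. Then $m$ is a vertex of $P$, and we call $e$ a *marginal edge*.

**Lemma 1.** *Modulo F-terms, the number of independent single-trace mesons of weight $f\neq0$ is $n_e$ if $f$ vanishes along the edge $e$. Otherwise it is one.*

This count is known from the Hochschild homology of dimer algebras [14], and it agrees with the superconformal index [15,16]. Appendix A gives a short proof.

As a representation of $T$, the space of marginal single-trace operators is therefore

$$V=\mathbb C^{d-1}\ \oplus\bigoplus_{\text{roots }m}\mathbb C_m\ \oplus\bigoplus_{\text{marginal }e}\mathbb C_{m_e}^{\,n_e}. \tag{2.2}$$

## 3 The conformal manifold of toric quivers

### 3.1 The classification

Assign lattice length zero to a corner. A *strip of length $n$* for $D$ is an integral affine function $y$ with minimum $-1$ and maximum $1$ on $D$, such that the two faces $y=\pm1$ both have lattice length $n$. For $n\ge1$, this means that $D$ has two parallel edges of length $n$ at lattice distance one or two.

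Let $\mathcal X_n$ be the variety of complex $n\times n$ matrices of rank at most one. Its dimension is $2n-1$.

**Theorem.** *Given (I)–(III), the single-trace conformal manifold of a toric quiver is locally as follows.*

**(a)** *If $D$ is one of the nine diagrams in Table 1, then $\dim\mathcal M_c=2d-3$, and $\mathcal M_c$ is as listed.*

**(b)** *If $D$ is not in Table 1 and has a strip of length $n\ge1$, then*

$$\mathcal M_c\simeq\mathbb C^{d-1}\times\mathcal X_n,\qquad \dim\mathcal M_c=d+2n-2 .$$

**(c)** *In all other cases $\mathcal M_c\simeq\mathbb C^{d-1}$.*

*If $D$ has lattice width at least two, including multi-trace operators does not change $\mathcal M_c$.*

| Cone | $D$ | $d$ | $F$ | $\mathcal M_c$ | dim |
|---|---|---|---|---|---|
| $\mathbb C^3$ | unit triangle | 3 | SU(3) | $\mathbb C^3$ | 3 |
| $\mathbb C^3/\mathbb Z_3$ | $(1,0),(0,1),(-1,-1)$ | 3 | SU(3) | $\mathbb C^3$ | 3 |
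| conifold | unit square | 4 | SU(2)$^2$ | $\mathbb C^5$ | 5 |
| $\mathbb F_0$ | $(\pm1,0),(0,\pm1)$ | 4 | SU(2)$^2$ | $\mathbb C^5$ | 5 |
| $\mathbb C^2/\mathbb Z_3\times\mathbb C$ | $(0,0),(3,0),(0,1)$ | 5 | $T$ | $\mathbb C^7$ | 7 |
| dP$_3$ | $\pm(1,0),\pm(0,1),\pm(1,1)$ | 6 | $T$ | $\mathbb C^5\times\{x_1x_2x_3=y_1y_2\}$ | 9 |
| $L^{2,2,2}$ | $2\times1$ rectangle | 6 | $T$ | $\mathbb C^6\times\mathcal X_2$ | 9 |
| conifold$/\mathbb Z_2^2$ | $2\times2$ square | 8 | $T$ | $\mathbb C^7\times\mathcal X_2\times\mathcal X_2$ | 13 |
| $\mathbb C^3/\mathbb Z_3^2$ | $(0,0),(3,0),(0,3)$ | 9 | $T$ | $\mathbb C^8\times$ Segre cone of $(\mathbb P^2)^3$ | 15 |

*Table 1. The exceptional diagrams, up to lattice equivalence.*

Several of these dimensions are known individually [2,3,5–8]. The new content is that the list is complete, together with cases (b) and (c) for arbitrary $D$.

In case (b) we have $d\ge2n+2$, so $\dim\mathcal M_c\le2d-4$. Every toric quiver therefore obeys

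$$d-1\ \le\ \dim\mathcal M_c\ \le\ 2d-3, \tag{3.1}$$

and the upper bound is attained only in Table 1.

### 3.2 Taking the quotient

Call $m\in A$ *balanced* if it appears in a relation $\sum c_im_i=0$ with $m_i\in A$ and all $c_i>0$. Let $A_0$ be the set of balanced charges.

A $G^{\mathbb C}$-invariant polynomial is in particular $T$-invariant. It therefore depends only on the neutral couplings and on those of operators with charge in $A_0$. Roots of the compact group $F$ come in opposite pairs, so all roots are balanced.

We need two properties of toric diagrams, which are proved in appendix B.

**Lemma 2.** *Let $y$ be an integral affine function with minimum $-1$ and maximum $1$ on $D$. Then $y(z)=0$ if and only if $y$ is a strip.*

**Lemma 3.** *The set $A_0$ spans $\mathbb R^2$ if and only if $D$ is in Table 1. In that case $P$ is a reflexive polygon for $\Lambda$, and every edge of $D$ is marginal.*

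If $\pm m\in A$, then $y=f_m-1$ has extreme values $\pm1$ on $D$ and vanishes at $z$. By Lemma 2 it is a strip. Conversely, a strip $y$ gives the two marginal weights $1\pm y$. So strips correspond exactly to opposite pairs in $A$.

There are three cases, according to the span of $A_0$.

**$A_0$ is empty.** There are no roots and no strips. The invariants are generated by the neutral couplings, so $\mathcal M_c\simeq\mathbb C^{d-1}$.

**$A_0$ spans a line.** A line through the origin meets $\partial P$ twice, so $A_0=\{m,-m\}$. Thus $D$ has exactly one strip up to sign. Let $n$ be its length.

Suppose $n\ge1$. Then $\pm m$ are not roots, so $F=T$. By Lemma 1 there are $n$ operators $\mathcal O_i^\pm$ of each weight $1\pm y$, and the deformation is

$$\delta W=\sum_{i=1}^n\left(\lambda_i^+\mathcal O_i^++\lambda_i^-\mathcal O_i^-\right). \tag{3.2}$$

Appendix A identifies the $\mathcal O_i^\pm$ as loops running between neighboring parallel zig-zag paths. The invariants are generated by the neutral couplings and the rank-one matrix $\lambda_i^+\lambda_j^-$. This proves (b).

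Suppose $n=0$. Then $\pm m$ are the only roots, and $F$ is locally SU(2)$\times$U(1). The other charges in $A$ all lie strictly on one side of the line $\mathbb Rm$, since otherwise some of them would be balanced. They have U(1) charges of a single sign and drop out of the quotient.

By (2.2), what remains is one SU(2) triplet and $d-2$ singlets. The triplet has a single quadratic invariant, so $\mathcal M_c\simeq\mathbb C^{d-1}$. With the first case, this proves (c).

**$A_0$ spans the plane.** By Lemma 3, $D$ is in Table 1. The roots are the lattice points in the interiors of the edges of $P$, and (2.2) determines $V$.

- For $\mathbb C^3$ and $\mathbb C^3/\mathbb Z_3$, $V=\mathbf{10}\oplus\mathbf 1$. Ternary cubics have a polynomial ring of invariants with two generators.
- For the conifold and $\mathbb F_0$, $V=(\mathbf3,\mathbf3)\oplus\mathbf1\oplus\mathbf1$. The invariants of a $3\times3$ matrix $\mu$ are freely generated by $\mathrm{tr}\,\mu\mu^T$, $\mathrm{tr}(\mu\mu^T)^2$ and $\det\mu$.
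- For dP$_3$ the charges are $\pm m_1,\pm m_2,\pm m_3$, with $\sum m_i=0$. The invariants are generated by $x_i=\lambda_i^+\lambda_i^-$, $y_1=\prod\lambda_i^+$ and $y_2=\prod\lambda_i^-$.
- For $L^{2,2,2}$ and conifold$/\mathbb Z_2^2$ the charges are $\pm m_1,\pm m_2$, with $m_1,m_2$ independent. Each pair contributes a factor $\mathcal X_{n_e}$.
- For $\mathbb C^2/\mathbb Z_3\times\mathbb C$ and $\mathbb C^3/\mathbb Z_3^2$ there are three charges with zero sum. Their multiplicities are $(3,1,1)$ and $(3,3,3)$ respectively. The invariants are generated by products of one coupling of each charge.

These quotients are the entries of Table 1, which proves (a).

### 3.3 Multi-trace operators

Let $D$ have lattice width at least two. Then every nonconstant integral affine function varies by at least 2 on $D$.

A multi-trace chiral scalar that involves gaugini has $R>2$. A marginal multi-trace operator is therefore a product of mesons. Its weight is $f=f_1+f_2$, with $f_1,f_2\ge0$ and $0<f_i(z)<1$. Its charge lies in $A\cup\{0\}$, so $A_0$ is unchanged. It is enough to show that the charge cannot lie in $A_0\cup\{0\}$.

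The diagrams of Table 1 with width at least two have $z\in\mathbb Z^2$. This is incompatible with $0<f_i(z)<1$.

For the other diagrams we must exclude $f=1$ and $f=1\pm y$, with $y$ a strip. Each $f_i$ is nonconstant, so it takes a value of at least 2 at some corner. This excludes $f=1$.

If $f=1\pm y$, then $(f_1,f_2)=(2,0)$ at one corner of the face $f=2$, and $(f_1,f_2)=(0,2)$ at another. Hence $n\ge1$, and the face $f=0$ is an edge. Now $f_1$ vanishes on that edge and at a corner off it. So $f_1=0$, a contradiction. This completes the proof of the theorem. $\square$

The diagrams of width one describe the cones $uv=s^at^b$. The only smooth SE$_5$ among them are $S^5$ and $T^{1,1}$.

## 4 The B-deformation of $L^{a,b,c}$ quivers

A smooth $L^{a,b,c}$ has a quadrilateral diagram with $d=4$. Such a quadrilateral with a strip of length one is a parallelogram, and is the diagram of the conifold or of $\mathbb F_0$.

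For every other smooth $L^{a,b,c}$ the theorem gives $\dim\mathcal M_c=3$, with no genericity assumption on $a,b,c$. Two directions are the sum of gauge couplings and the $\beta$-deformation. We now write down the third, called the B-deformation in [1].

### 4.1 A closed formula

Assign numbers $S_j$ to the gauge groups and $\tilde S_k$ to the superpotential terms. In the conventions of [1], the combination

$$\sum_j\frac{8\pi^2S_j}{Ng_j'^2}-\sum_k\tilde S_k\log h_k,\qquad \frac1{g_j'^2}=\frac1{g_j^2}-\frac N{8\pi^2}\log\frac1{g_j^2},$$

is RG invariant if [4]

$$S_{t(I)}+S_{h(I)}=\sum_{k\ni I}\tilde S_k\qquad\text{for every field }I. \tag{4.1}$$

Here $t(I)$ and $h(I)$ are the tail and head of $I$. Reference [4] parametrizes the solutions of (4.1) by zig-zag paths. A closed formula requires a good labeling of the quiver, and we use the one supplied by the noncommutative resolution [17,18]. The potential usefulness of [18] was noted in [1].

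Let $\gcd(a,b,c)=1$, $a\le c\le b$ and $c'=a+b-c$. The nodes are $j=0,\dots,a+b-1$. For each $j=0,\dots,b-1$ there are two superpotential terms $W_{j,+}$ and $W_{j,-}$. They are the closed walks from node $j$ with steps

$$(a,-c,b,-c')\qquad\text{and}\qquad(a,-c',b,-c).$$

A stop outside the range of nodes is omitted, and its two adjacent steps merge into one field. This gives the $a+3b$ fields of [19]. The field with tail $l$ appears in $W_{j_+,+}$ and $W_{j_-,-}$, as follows.

| Step $h-t$ | Range of $l$ | $j_+$ | $j_-$ |
|---|---|---|---|
| $a$ | $0\le l<b$ | $l$ | $l$ |
| $b$ | $0\le l<a$ | $l+c-a$ | $l+c'-a$ |
| $-c$ | $c\le l<a+b$ | $l-a$ | $l-c$ |
| $-c'$ | $c'\le l<a+b$ | $l-c'$ | $l-a$ |
| $b-c$ | $a\le l<c$ | $l-a$ | $l+c'-a$ |
| $b-c'$ | $a\le l<c'$ | $l+c-a$ | $l-a$ |

Every row satisfies $t+h=j_++j_-+a$. Hence (4.1) is solved by

$$S_j=j-\frac{a+b-1}2,\qquad \tilde S_{j,\pm}=j-\frac{b-1}2. \tag{4.2}$$

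Since $S_j$ is not constant, this solution is independent of the other two directions.

### 4.2 The normalization from fractional branes

Now take any smooth toric SE$_5$. Let $w_i$ be the corners of $D$, let $p_i$ be their perfect matchings, and let $C_i$ be the corresponding three-cycles. A two-cycle $\Sigma$ has intersection numbers $q_i=\Sigma\cdot C_i$, which obey $\sum q_i(1,w_i)=0$. It defines baryonic charges $Q_I=\sum_{i:\,I\in p_i}q_i$ [19].

Normalize the corresponding B-deformation by $S_{h(I)}-S_{t(I)}=Q_I$. The relation proposed in [1] for $Y^{p,q}$ then extends to

$$\sum_jS_j\tau_j=\frac1{4\pi^2\alpha'}\int_\Sigma\Big(C_2-\frac{i}{g_s}B_2\Big)+\text{const}, \tag{4.3}$$

at fixed dilaton and vanishing axion. Here $\tau_j=\Theta_j/2\pi+4\pi i/g_j^2$. For $L^{a,b,c}$, (4.2) has this normalization with $q=(a,-c,b,-c')$.

As in [1], equation (4.3) is a proposed dictionary, which we test rather than derive. Add $M$ fractional branes on a second cycle $\Sigma'$, and perform an $R$-rotation by $\epsilon$, following [20]. Appendix C shows that both sides of (4.3) give

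$$\delta\sum_jS_j\Theta_j=-2\epsilon M\sum_{k<j}q'_kq_j\det(w_k-z,\,w_j-z). \tag{4.4}$$

This fixes the overall factor, which [1] determined only for $Y^{p,q}$. The match is a form of the anomaly matching of [21]. Its $\beta$-function counterpart was checked for del Pezzo cones and $Y^{p,q}$ in [22].

## 5 Further examples

**Smooth SE$_5$.** Apart from $S^5$, $S^5/\mathbb Z_3$, $T^{1,1}$, $T^{1,1}/\mathbb Z_2$ and the dP$_3$ link, a smooth toric SE$_5$ has at most one accidental direction. It has one exactly when $D$ is a pentagon or hexagon with two parallel edges at lattice distance two.

There are infinitely many such theories. For example, all the pentagons

$$(0,1),\ (1,1),\ (2,-1),\ (1,-1),\ (-r,0),\qquad r=0,1,2,\dots,$$

have $\dim\mathcal M_c=5$ rather than $d-1=4$. The case $r=0$ is dP$_2$. Its Reeb vector is irrational, yet the two mesons in (3.2) have $R$-charge exactly two.

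**$Y^{p,q}$.** The diagram $(1,0),(0,0),(0,p),(-1,p-q)$ has $d=4$, and the first coordinate is a strip of length zero. So $\dim\mathcal M_c=3$ for all $p\ge q\ge0$, except for $Y^{1,0}$ and $Y^{2,0}$. This includes $Y^{1,1}$, $Y^{2,2}$ and $Y^{3,3}$, whose extra massless scalars were set aside in [1].

**Orbifolds.** A triangle has no parallel edges. Every Abelian orbifold therefore has $\dim\mathcal M_c=d-1$, apart from the four triangles in Table 1. This reproduces the dimensions and the two $\mathcal N=1$ exceptions found in [8], and extends them to all Abelian subgroups of SU(3).

**$L^{n,n,n}$.** The $n\times1$ rectangle has $d=2n+2$. For $n\ge3$ the theorem gives dimension $4n$, which can be checked by the counting of [2].

The quiver is a necklace of $2n$ nodes with $4n$ fields $A_i,B_i$, all of $R$-charge $1/2$. There are $2n$ gauge couplings, $2n$ quartic couplings, and $2n$ couplings for the operators $\mathrm{Tr}(A_iB_i)^2$. Of the $4n$ phase rotations of the fields, the $2n$ that act oppositely on $A_i$ and $B_i$ are unbroken. The dimension is $6n-2n=4n$.

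For $n=2$, the operators $\mathrm{Tr}\prod A_i$ and $\mathrm{Tr}\prod B_i$ are also marginal. They add two couplings and break one more U(1). This gives 9, as in Table 1.

## 6 Summary and discussion

We have determined the local single-trace conformal manifold of every toric quiver directly from its toric diagram. For width at least two, this is the full conformal manifold at large $N$. We have also made all three directions explicit for the non-exceptional smooth $L^{a,b,c}$.

The classification settles two questions about symmetry raised in [1], for toric theories.

First, marginal operators always suffice to compensate for the currents. By (2.2),

$$\dim V-\dim G=\sum_{\text{marginal }e}n_e\ \ge0 .$$

Each root of $F$ is accompanied by exactly one marginal meson.

Second, the suggested rule that a larger symmetry gives a larger conformal manifold is false. The flavor group $T$ of dP$_2$ allows one accidental direction, while the larger flavor group of $Y^{2,1}$ allows none. Counting the baryonic symmetries does not help. The octagon with corners $(1,0),(2,0),(3,1),(3,2),(2,3),(1,3),(0,2),(0,1)$ has $G=\mathrm U(1)^7$ and dimension 7, whereas dP$_3$ has $G=\mathrm U(1)^5$ and dimension 9.

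Our results are local, and do not describe special points of $\mathcal M_c$ with additional symmetry. We have not counted multi-trace deformations of the width-one theories, and we have not determined the constant in (4.3).

## A Counting single-trace mesons

We prove Lemma 1 using two known properties of consistent tilings [23].

1. Each corner $w$ of $D$ carries a unique perfect matching $p_w$, and a loop of weight $f$ contains $f(w)$ fields of $p_w$. Modulo F-terms, a path is determined by its endpoints, homology class and $R$-charge. A formal product of fields and their inverses equals an actual path exactly when its degree in every $p_w$ is non-negative.
2. If $w,w'$ are the ends of an edge $e$, the symmetric difference of $p_w$ and $p_{w'}$ consists of $n_e$ disjoint parallel zig-zag paths.

By property 1, there is exactly one loop $L_j$ of weight $f$ based at each node $j$. The only relations among their traces come from cyclicity. Namely, $\mathrm{Tr}L_j=\mathrm{Tr}L_{j'}$ if $L_j$ can be written so as to begin with a field $X:j\to j'$.

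Again by property 1, this is possible exactly when $X$ belongs to no $p_w$ with $f(w)=0$. Delete from the quiver all fields in those matchings. The number of independent traces is the number of connected components that remain.

If $f$ vanishes nowhere on $D$, nothing is deleted and there is one component.

Suppose $f$ vanishes at a single corner $w$. Each deleted field lies in a superpotential loop whose other fields are not in $p_w$. Its endpoints stay connected, so there is one component.

Suppose $f$ vanishes on the edge from $w$ to $w'$. By the same argument, deleting the fields in $p_w\cap p_{w'}$ does not affect connectivity. The remaining deleted fields are those on the $n_e$ zig-zag paths of property 2. These paths cut the torus into $n_e$ annuli, and the faces of each annulus form one component. There is therefore one operator per annulus. $\square$

## B Proofs for the properties of toric diagrams

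**Proof of Lemma 2.** Let $n_\pm$ be the lengths of the faces $y=\pm1$. Choose a real affine coordinate $x$ in which these faces are $[-n_\pm/2,n_\pm/2]\times\{\pm1\}$. Since $y$ is integral, all other corners lie on $y=0$. Condition (2.1) is invariant under real affine changes of coordinates.

If $n_+=n_-$, the reflection $y\to-y$ preserves $D$. It fixes the unique minimum $z$, so $y(z)=0$.

Conversely, let $z=(x_0,0)$ and write $m=(s,t)$. In the definition of $P$, the corners on $y=0$ restrict only $s$. The two faces impose

$$-1+sx_0+\tfrac12n_+|s|\ \le\ t\ \le\ 1-sx_0-\tfrac12n_-|s| .$$

Each chord of $P$ at fixed $s$ thus has its midpoint at $t=\frac14(n_+-n_-)|s|$. Condition (2.1) requires $\int_Pt=0$, which forces $n_+=n_-$. $\square$

**Proof of Lemma 3.** Suppose $A_0$ spans the plane. Then $\Lambda$ has rank two, $z$ is rational, and the dual lattice of $\Lambda$ is $\Gamma=\mathbb Z^2+\mathbb Zz$. The polygon $D'=D-z$ has its corners in $\Gamma$.

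Let $u\in\Gamma$ be an interior point of $D'$. For $m\in A_0$, the number $m\cdot u$ is an integer greater than $-1$, so it is non-negative.

Adding relations, we obtain $\sum_{m\in A_0}c_mm=0$ with every $c_m>0$. Hence $m\cdot u=0$ for all $m\in A_0$, and so $u=0$.

The origin is thus the only interior lattice point of $D'$. It follows that $D'$ and its polar $P$ are among the sixteen reflexive polygons [24].

In a reflexive polygon, consecutive boundary lattice points span triangles of equal area with the origin. Condition (2.1) therefore says that the boundary lattice points of $P$ sum to zero. On the list of sixteen this holds in exactly five cases, which are familiar as the Kähler–Einstein toric Gorenstein del Pezzo surfaces. Their polars $D'$ are listed below.

It remains to locate the original lattice $\mathbb Z^2$ inside $\Gamma$. It must contain the lattice $\Gamma_0$ generated by differences of corners of $D'$. In addition, $\Gamma/\mathbb Z^2$ must be generated by $-z$, which is the class of any corner.

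| Corners of $D'$ in $\Gamma$ | $\Gamma/\Gamma_0$ | $\mathbb Z^2=\Gamma$ | Proper sublattice |
|---|---|---|---|
| $(1,0),(0,1),(-1,-1)$ | $\mathbb Z_3$ | $\mathbb C^3/\mathbb Z_3$ | $\mathbb C^3$ |
| $(\pm1,0),(0,\pm1)$ | $\mathbb Z_2$ | $\mathbb F_0$ | conifold |
| $\pm(1,0),\pm(0,1),\pm(1,1)$ | trivial | dP$_3$ | none |
| $(\pm1,\pm1)$ | $\mathbb Z_2^2$ | conifold$/\mathbb Z_2^2$ | $L^{2,2,2}$ |
| $(-1,-1),(2,-1),(-1,2)$ | $\mathbb Z_3^2$ | $\mathbb C^3/\mathbb Z_3^2$ | $\mathbb C^2/\mathbb Z_3\times\mathbb C$ |

In the last two rows, a proper sublattice must have index 2 or 3 respectively, and must not contain a corner. There are two and three such sublattices, and in each row they are permuted by the symmetries of $D'$. We obtain exactly the nine diagrams of Table 1.

Conversely, in each of these cases the origin satisfies (2.1), so it is the point $z$. The vertices of $P$ lie in $\Lambda=\Gamma^*$, so every edge of $D$ is marginal. These vertices surround the origin, so they are balanced and span the plane. $\square$

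## C The chiral anomaly for general toric SE$_5$

Order the corners counterclockwise. Put $v_i=(1,w_i)$ and $u_i=w_i-z$, and write $\langle\,,\rangle$ for the $2\times2$ determinant. The baryonic charges satisfy $\sum q_iu_i=\sum q'_iu_i=0$. Define

$$t_j=\sum_{k<j}q'_k\langle u_k,u_j\rangle .$$

Equation (4.4) states that $\delta\sum S_j\Theta_j=-2\epsilon M\sum q_jt_j$.

**The field theory side.** The ranks are $N_j=N+MS'_j$. Let $\bar\jmath$ be the other end of a field $I$ attached to node $j$. Then

$$\delta\Theta_j=2\epsilon\Big[N_j+\tfrac12\sum_{I\in j}(R_I-1)N_{\bar\jmath}\Big].$$

The bracket vanishes for equal ranks. Subtracting that case gives

$$\delta\Theta_j=\epsilon M\sum_{I\in j}(R_I-1)(S'_{\bar\jmath}-S'_j),$$

and therefore

$$\delta\sum_jS_j\Theta_j=-\epsilon M\sum_I(R_I-1)Q_IQ'_I .$$

The anomaly formula of [21] is

$$\sum_I(R_I-1)Q_IQ'_I=\tfrac12\sum_{i,j,k}|\det(v_i,v_j,v_k)|\,a_iq_jq'_k ,$$

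where the $R$-charges $a_i$ of the corner matchings obey $\sum a_iv_i=2(1,z)$.

With $s_{ij}=\mathrm{sgn}(j-i)$, we have $|\det|=(s_{ij}+s_{jk}+s_{ki})\det$. The terms with $s_{ij}$ and $s_{ki}$ vanish because $\sum q'_kv_k=\sum q_jv_j=0$. What remains is

$$\sum_{j,k}s_{jk}\langle u_j,u_k\rangle q_jq'_k=2\sum_jq_jt_j .$$

In the last step we replaced $s_{jk}$ by $s_{jk}-1$, which is allowed because $\sum q_ju_j=0$. This gives (4.4).

**The gravity side.** The flux is $F_3=4\pi^2\alpha'M\,\eta\wedge\omega$, where $\eta$ is the contact form and $\omega$ is basic and harmonic. Its periods are $\int_{C_i}\eta\wedge\omega=-q'_i$, where the sign is a convention for $M$.

An $R$-rotation by $\epsilon$ is the Reeb flow by $2\epsilon/3$. It shifts $C_2$ by $\frac{2\epsilon}3\,4\pi^2\alpha'M\omega$. So (4.3) predicts

$$\delta\sum_jS_j\Theta_j=\frac{4\pi}3\epsilon M\int_\Sigma\omega .$$

Expand $[\omega]=\sum\kappa_jc_j$ in the basic classes $c_j$ dual to $C_j$. Then $\int_\Sigma\omega=\sum\kappa_jq_j$.

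With $L_i=\langle u_i,u_{i+1}\rangle$, the toric intersection numbers [25] give $\int_{C_i}\eta\wedge\omega=\frac{2\pi}3(H\kappa)_i$, where

$$(H\kappa)_i=\frac{\kappa_{i+1}}{L_i}+\frac{\kappa_{i-1}}{L_{i-1}}-\frac{\langle u_{i-1},u_{i+1}\rangle}{L_{i-1}L_i}\,\kappa_i .$$

The kernel of $H$ consists of the sequences $\langle x,u_j\rangle$ with $x\in\mathbb R^2$. These do not contribute to $\sum\kappa_jq_j$.

Put $x_i=\sum_{k<i}q'_ku_k$, which is periodic in $i$. Then

$$t_{i-1}=\langle x_i,u_{i-1}\rangle,\qquad t_i=\langle x_i,u_i\rangle,\qquad t_{i+1}=\langle x_i,u_{i+1}\rangle+q'_iL_i .$$

Hence $Ht=q'$, and we may take $\kappa=-\frac3{2\pi}t$. The predicted shift is $-2\epsilon M\sum q_jt_j$, in agreement with the field theory.
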